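\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Proofs for Maximum Coverage\\ in Dynamic and Random Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ subsets of $[n]$, maximum coverage asks for $k$ of them with the
largest union. Chakrabarti, McGregor, and Wirth (ESA 2024) gave streaming
$(1-1/e-\eps)$-approximations whose space is nearly linear in $k$. We give
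shorter proofs that also yield better bounds.
\begin{enumerate}
\item \emph{Dynamic Model.} Their main theorem uses $\eps^{-2}k\polylog(n,m)$
space and $O(\log m+\eps^{-1}\log m/\log\log m)$ passes. Its proof analyzes two
urn processes. We replace both with one union bound and remove the additive
$\log m$ from the number of passes.
\item \emph{Random Order Model.} As a secondary result, we show directly that
one pass and the same space give expected ratio $1-1/e-\eps-O(1/\sqrt k)$.
Their algorithm, also analyzed for large $k$, uses space exponential in $1/\eps$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\paragraph{Background.}
An instance of \emph{maximum coverage} consists of a collection $\cS$ of $m$
subsets of $[n]$ and a budget $k$. We write $\opt$ for the largest number of
elements that $k$ of the sets can cover. The greedy algorithm covers at least
$(1-1/e)\opt$ elements. We want nearly this guarantee when the sets arrive in a
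stream and memory is too small to hold even one of them.

\paragraph{Data stream computation.}
For streams without deletions, McGregor and Vu~\cite{MV} obtained the ratio
$1-1/e-\eps$ in $O(1/\eps)$ passes and $\tO(k/\eps^2)$ space, where $\tO$ hides
$\polylog(n,m)$ factors. In a \emph{dynamic} stream, sets can be inserted and
deleted repeatedly, and $\cS$ consists of those present at the end. Here Assadi
and Khanna~\cite{AK} obtained the same ratio in $O(\eps^{-1}\log m)$ passes,
with space at least linear in $n$. The main theorem of Chakrabarti, McGregor,
and Wirth~\cite[Result~1, Theorem~4.2]{CMW} lowers the space to $\tO(k/\eps^2)$,
with $O(\log m+\eps^{-1}\log m/\log\log m)$ passes. We know of no other proof
of that theorem.

\subsection{Our Results, Approach, and Related Work}

We prove the following strengthening of it as Theorem~\ref{thm:dyn}.

\begin{result}[Dynamic Model]
In dynamic streams, $O(\eps^{-1}\log m/\log\log m)$ passes and $\tO(k/\eps^2)$
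space suffice to find a $(1-1/e-\eps)$-approximation with high probability.
\end{result}

The algorithms of~\cite{AK,CMW} work in rounds. A round samples sets that would
cover many new elements, stores them, and runs a greedy procedure on the stored
sample. The difficulty is that $k$ sampled sets may have total size
$k\cdot\opt$. The solution in~\cite{CMW} is to divide the sets into $\log k$
classes by contribution and to sample fewer of the larger ones. Sets change
class as the solution grows. Controlling this movement takes a ``cascading
urns'' process, built on a separate analysis of a single urn.

Our observation is that \emph{the sampled sets never need to be stored}. Once an
ID has been sampled, we know that its set survives to the end of the stream. In
the next pass we can therefore accept or reject that set as it goes by. A sample
then costs the same whatever the size of its set, and the classes disappear.

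The sets are now examined in an order chosen by the adversary, whereas the urn
analysis needs each examined set to be a fresh random draw. We use instead a
union bound over all possible solutions, which does not depend on the order.
This is the sample-and-prune argument of Kumar, Moseley, Vassilvitskii, and
Vattani~\cite{KMVV}, which descends from the filtering method of Lattanzi et
al.~\cite{LMSV}. Assadi and Khanna combined sample-and-prune with decreasing
thresholds. Sampling IDs in one pass and retrieving their sets in the next is
from~\cite{CMW}, as is the suggestion that a logarithmic factor in space should
buy a $\log\log m$ factor in passes. What we add is making the greedy decisions
during the retrieval pass. We draw polylogarithmically more IDs than~\cite{CMW},
which stays within their space bound.

The only results we use without proof are $\ell_0$ sampling and a tail bound for
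limited independence. In particular, we prove the greedy guarantee and the
universe subsampling reduction, both of which~\cite{CMW} cites.

The other approximation result of~\cite{CMW} concerns \emph{random order}
streams, where there are no deletions and the sets are uniformly permuted. We
treat it in Section~\ref{sec:random}, which is not needed for Result~1.

\begin{result}[Random Order Model]
In random order streams, one pass and $\tO(k/\eps^2)$ space suffice for an
expected ratio of $1-1/e-\eps-O(1/\sqrt k)$.
\end{result}

The last term is $O(\eps)$ once $k\ge\eps^{-2}$. The proof in~\cite{CMW} assumes
$k=\Omega(\eps^{-6})$, imports a lemma of Agrawal, Shadravan, and
Stein~\cite{ASS}, and uses space exponential in $1/\eps$. Our proof is a
pared-down form of the pricing method of Abdi, Banihashem, Hajiaghayi, and
Mittal~\cite{ABHM} for the submodular secretary problem. The time weights and
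the comparison of gains with prices appear there. We replace their exponential
prices and resets by a queue, analyzed with the standard quadratic
potential~\cite{Neely}. The conditioning argument in Lemma~\ref{lem:window}
follows~\cite{ASS,LRVZ}.

\section{Further Related Work}

\paragraph{Dynamic streams.}
Ene et al.~\cite{Ene} study a different model, in which an update adds or removes
one element of one set. For submodular maximization with only $O(k)$ deletions,
a recent preprint~\cite{Opt} uses $O(1/\eps)$ passes. We place no limit on the
number of deletions.

\paragraph{Lower bounds.}
Through a reduction to linear sketches, Assadi and Khanna~\cite{AK} show that a
constant ratio in $\tO(n)$ space needs $\Omega(\log n/\log\log n)$ passes over a
dynamic stream. The bound in Result~1 has this order when $\eps$ is constant and
$m=n^{\Theta(1)}$.

\section{Preliminaries}

Logarithms are to base $2$ unless written $\ln$. We assume $m\ge4$, $k\le m$,
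$\opt\ge1$, and $\eps\le1/4$. As in~\cite{CMW}, each set has its own ID in
$[M]$, with $M$ polynomial in $n$ and $m$. Every insertion or deletion gives the
ID and lists the elements of the set, and a solution is a list of IDs. Sets with
different IDs count as different even if they have the same elements. We take
$m$ to be known; in the dynamic model one extra pass computes it.

\begin{theorem}[$\ell_0$ sampling~\cite{JST}]\label{thm:l0}
Given a stream of insertions and deletions of IDs in $[M]$, an ideal sampler
returns a uniformly random surviving ID, or reports that there is none. There is
a one-pass algorithm using $\polylog(M,1/\delta)$ bits whose output is within
total variation distance $\delta$ of the ideal one.
\end{theorem}

\begin{theorem}[Limited independence~\cite{BR}]\label{thm:tail}
Let $t\ge4$ be even, let $X$ be a sum of $t$-wise independent random variables
in $[0,1]$, and let $\mu=\EE X$. For every $A>0$,
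$\Pr[|X-\mu|\ge A]\le 8\bigl((t\mu+t^2)/A^2\bigr)^{t/2}$.
\end{theorem}

Each of our algorithms takes a parameter $z$. It returns at most $k$ sets of its
instance and \emph{reports} a lower bound $a\ge0$ on their coverage. Call $z$
\emph{accurate} if $\opt\le z\le4\opt$. The next lemma is a version of the
reduction of McGregor and Vu~\cite{MV}. It lets us assume that $z$ is both
accurate and small.

\begin{lemma}[Universe subsampling]\label{lem:sub}
Given such an algorithm, one can run $\lfloor\log n\rfloor+1$ copies in parallel,
each on a random restriction of the universe and with $z=\tO(k/\eps^2)$, and
select one of their solutions so that the following holds. With probability at
least $1-1/m$ over the restrictions, a particular copy has an accurate $z$, and
the selected solution covers at least
\[
  (a/\opt'-3\eps)\,\opt
\]
elements, where $a$ and $\opt'$ are that copy's report and optimum. The
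restrictions take $\tO(k)$ bits to store.
\end{lemma}

\begin{proof}
Let $t$ be the least even integer with $2^t\ge8nm^{k+1}$, and let $\lambda$ be
the least power of two with $\lambda\ge8t/\eps^2$. There is one copy for each
power of two $v\le n$. It keeps elements $t$-wise independently with probability
$p_v=\min\{1,\lambda/v\}$ and uses $z=3p_vv\le3\lambda$. A random polynomial of
degree less than $t$ over a field of size $2^{\lceil\log n\rceil}$ specifies the
kept elements. If copy $v$ reports $a_v$, give it the score $a_v/p_v-\eps v$.
Select the solution with the highest score.

Let $f(Y)$ and $f_v(Y)$ be the coverage of $Y\subseteq\cS$ before and after the
restriction. We claim that, with probability at least $1-1/m$,
\begin{equation}\label{eq:sub}
  |f_v(Y)/p_v-f(Y)|\le\eps\max\{v,\opt\}
  \qquad\text{for all $v$ and all $Y$ with $|Y|\le k$.}
\end{equation}
This is trivial if $p_v=1$ or $Y$ is empty. Otherwise
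$B=p_v\max\{v,\opt\}$ satisfies $B\ge\lambda\ge t$ and $B\ge\EE f_v(Y)$.
Theorem~\ref{thm:tail} with $A=\eps B$ bounds the failure probability by
$8(2t/(\eps^2B))^{t/2}\le8\cdot2^{-t}$. There are at most $nm^k$ such pairs
$(v,Y)$, which proves the claim.

By~\eqref{eq:sub}, every copy's solution covers at least its score minus
$\eps\opt$. Now take the copy with $v\le\opt<2v$. For it,
\eqref{eq:sub} gives $|\opt'/p_v-\opt|\le\eps\opt$. Hence
$\opt'\le3p_vv\le4\opt'$, and its score is at least
$(a/\opt')(1-\eps)\opt-\eps\opt\ge(a/\opt'-2\eps)\opt$.
\end{proof}

\section{Dynamic Streams}\label{sec:dynamic}

For $Y\subseteq\cS$, let $C(Y)$ be the union of the sets in $Y$. Given a
threshold $\tau>0$, define the \emph{heavy} sets
\[
  \cH_\tau(Y)=\{S\in\cS: |S\setminus C(Y)|\ge\tau\}.
\]
This collection can only shrink as $Y$ grows. Algorithm~\ref{alg:dyn} tries $T$
thresholds spaced $\Delta$ apart. It spends $R$ rounds on each, and a round draws
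$s$ samples in order to cut the number of heavy sets by a factor $r$. We set
\[
  T=\lceil1/\eps\rceil,\quad \Delta=\frac{z}{kT},\quad r=\log m,\quad
  R=\lfloor\log_r m\rfloor+1,\quad s=\lceil r\ln(m^{k+1}TR)\rceil.
\]
The solution $Y$ is stored as a list of IDs together with $C=C(Y)$, and the
algorithm reports $a=|C|$.

\begin{algorithm}[ht]
\caption{Threshold greedy on sampled IDs}\label{alg:dyn}
\begin{algorithmic}[1]
\State $Y\gets\varnothing$, $C\gets\varnothing$
\For{$\tau=T\Delta,(T-1)\Delta,\dots,\Delta$}
  \For{$R$ rounds}
    \State \emph{First pass:} draw the IDs of $s$ independent uniform members of
           $\cH_\tau(Y)$, if it is nonempty.
    \State \emph{Second pass:}
    \For{each insertion of a set $S$ whose ID was drawn, in stream order}
      \State \textbf{if} $|S\setminus C|\ge\tau$ \textbf{then} add $S$ to $Y$ and
             set $C\gets C\cup S$
      \State \textbf{if} $|Y|=k$ \textbf{then return} $Y$
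    \EndFor
  \EndFor
\EndFor
\State \textbf{return} $Y$
\end{algorithmic}
\end{algorithm}

The following lemma takes the place of both urn processes. We prove it after
deducing the theorem.

\begin{lemma}\label{lem:prune}
Condition on the execution before some round. With probability at least
$1-1/(mTR)$, either the algorithm returns during the round, or at most a $1/r$
fraction of the heavy sets remain heavy after it.
\end{lemma}

\begin{theorem}\label{thm:dyn}
Maximum coverage in dynamic streams can be approximated to within $1-1/e-\eps$,
with probability at least $1-3/m$, in $\tO(k/\eps^2)$ space and
$O(\eps^{-1}\log m/\log\log m)$ passes.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:dyn} through Lemma~\ref{lem:sub}. The number of passes is
at most $2TR=O(\eps^{-1}\log m/\log\log m)$.

\emph{Space.} In a first pass, compute $|S\setminus C|$ for each update with a
counter. If it is at least $\tau$, forward the update of the ID to $s$ fresh
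$\ell_0$ samplers. Since $C$ is fixed during this pass, all updates of one set
are treated alike, so the surviving IDs are exactly those of $\cH_\tau(Y)$.
Take $\delta=1/(mnsTR)$ in Theorem~\ref{thm:l0}. At a cost of $1/m$ in
probability, we may then treat all samplers in all copies as ideal. They occupy
$k\polylog(n,m,1/\eps)=\tO(k/\eps^2)$ bits.

A second pass can ignore deletions, because every drawn ID belongs to $\cS$. It
stores these IDs, $Y$, $C$, and $S\setminus C$ for the one sampled set being
read. Should $|C\cup S|$ exceed $z$, the copy stops, returns $\varnothing$, and
reports $0$. This never happens for an accurate $z$, since $C\cup S$ is a union
of at most $k$ sets of $\cS$. Each copy thus stores $O(z)=\tO(k/\eps^2)$ elements.

\emph{Approximation.} Consider a copy with an accurate $z$, and let $\cS$ and
$\opt$ refer to its instance. With probability at least $1-1/m$, the conclusion
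of Lemma~\ref{lem:prune} holds in all its rounds. As $m/r^R<1$, no set is heavy
when a threshold $\tau$ is finished. Applying this to the $k$ sets of an optimal
solution gives
\begin{equation}\label{eq:done}
  \opt-|C|\le k\tau\qquad\text{once threshold $\tau$ is finished.}
\end{equation}
Put $u=\opt-k\Delta-|C|$. While threshold $\tau$ is in use, we have $u\le k\tau$.
For the first threshold this holds because $k\tau=z\ge\opt$, and for the others
it is~\eqref{eq:done} for $\tau+\Delta$. So each added set lowers $u$ by at least
$\tau\ge u/k$. If $k$ sets are added, then finally
$u\le(1-1/k)^k\opt\le\opt/e$. Otherwise threshold $\Delta$ is finished,
and~\eqref{eq:done} gives $u\le0$. In both cases
\[
  |C|\ge(1-1/e)\opt-k\Delta\ge(1-1/e-4\eps)\opt.
\]
Lemma~\ref{lem:sub} now gives the ratio $1-1/e-7\eps$ on the original instance,
with total failure probability at most $3/m$. Replace $\eps$ by $\eps/7$.
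\end{proof}

\subsection{The Analysis of One Round}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Let $Y$ be the solution at the start of the round. We may assume that
$\cH_\tau(Y)$ is nonempty. Call $Z$ \emph{bad} if $Y\subseteq Z\subseteq\cS$,
$|Z|<k$, and $|\cH_\tau(Z)|>|\cH_\tau(Y)|/r$. Since
$\cH_\tau(Z)\subseteq\cH_\tau(Y)$, the sample misses $\cH_\tau(Z)$ for a fixed
bad $Z$ with probability at most $(1-1/r)^s\le e^{-s/r}$. There are at most $m^k$
bad collections. So, except with probability $m^ke^{-s/r}\le1/(mTR)$, the sample
meets $\cH_\tau(Z)$ for every bad $Z$.

Suppose the round ends without returning, with solution $Y'$. Each sampled set
was either added or found not to be heavy. In neither case is it heavy at the
end. Thus the sample misses $\cH_\tau(Y')$, and so $Y'$ is not bad.
\end{proof}

This completes the proof of Result~1. We used $m$ only as an upper bound on
$|\cS|$. Replacing it by $m^c$, for any constant $c\ge1$, lowers the failure
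probability to $3/m^c$ with the same asymptotic costs.

\section{Random Order Model}\label{sec:random}

Cut the stream into $N=k^2$ consecutive \emph{windows}. If $m'$ sets remain
before window $i$, its length is drawn from $\mathrm{Bin}(m',1/(N-i+1))$. The
lengths are then multinomial and the order is uniform, so the sets fall into
windows independently and uniformly.

Algorithm~\ref{alg:rand} accepts the best set of a window if its gain exceeds a
threshold. The threshold is governed by a queue $Q_i$, which grows when sets are
accepted faster than the budget allows. Put
\[
  q=\frac{1-1/k}{N},\qquad \rho=kq,\qquad w_i=(1-q)^{N-i},\qquad
  \eta=\frac{2z}{k^{3/2}}.
\]

\begin{algorithm}[ht]
\caption{Threshold greedy paced by a queue}\label{alg:rand}
\begin{algorithmic}[1]
\State $C\gets\varnothing$, $Q_0\gets0$
\For{$i=1,\dots,N$}
  \State $\tau_i\gets\eta Q_{i-1}/w_i$, rounded up by a fixed rule with error at
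         most $z/k^2$
  \State find the set $S$ of window $i$ with the largest gain $|S\setminus C|$,
         breaking ties by ID
  \If{$S$ exists and its gain exceeds $\tau_i$}
    \State accept $S$: record its ID and gain, and set $C\gets C\cup S$
  \EndIf
  \State $Q_i\gets\max\{0,Q_{i-1}+x_i-\rho\}$, where $x_i\in\{0,1\}$ indicates
         an acceptance
\EndFor
\State \textbf{return} the (at most) $k$ accepted sets with the largest gains,
       and report the sum $a$ of those gains
\end{algorithmic}
\end{algorithm}

The recorded gains count disjoint sets of elements, so $a$ is a valid report.
Let $c_i$ be the value of $|C|$ after window $i$. The \emph{history} before
window $i$ lists which set, if any, was accepted in each earlier window.

\begin{lemma}\label{lem:window}
Conditioned on any history before window $i$,
\[
  \EE[c_i-c_{i-1}-\tau_ix_i]\ge q(\opt-c_{i-1})-\rho\tau_i.
\]
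\end{lemma}

\begin{proof}
The history determines $C$ and the threshold at the start of windows
$1,\dots,i$. It occurs exactly when each accepted set lies in its recorded window
and each other set avoids the earlier windows whose outcome it would have
changed. These are separate conditions on separate sets. So the unaccepted sets
remain independent, and each lies in window $i$ with probability at least $1/N$.

The quantity $c_i-c_{i-1}-\tau_ix_i$ is the maximum of
$b(S)=\max\{0,|S\setminus C|-\tau_i\}$ over the window, or $0$ if the window is
empty. Previously accepted sets have $b(S)=0$. Fix an optimal solution
$\mathcal O$. Mark its sets in window $i$ with independent coins, so that each
unaccepted set of $\mathcal O$ is marked with probability exactly $1/N$. Each of
these is the only marked set with probability at least $(1-k/N)/N=q$. The
expected maximum is therefore at least
$q\sum_{S\in\mathcal O}b(S)\ge q(\opt-c_{i-1}-k\tau_i)$.
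\end{proof}

\begin{theorem}
One pass over a random order stream and $\tO(k/\eps^2)$ space suffice to find
at most $k$ sets of expected coverage at least $(1-1/e-\eps-17/\sqrt k)\opt$.
\end{theorem}

\begin{proof}
Suppose first that $z$ is accurate. Multiply Lemma~\ref{lem:window} by $w_i\le1$,
use $qw_i=w_i-w_{i-1}$, and sum over $i$. Since $N\rho=k-1$, rounding costs at
most $N\rho z/k^2\le z/k$ in total, and we get
\begin{equation}\label{eq:sum}
  \EE c_N\ge(1-w_0)\opt-\frac zk+\eta\,\EE\sum_{i=1}^N Q_{i-1}(x_i-\rho).
\end{equation}
Write $Q=Q_N$. The queue recursion gives
\begin{equation}\label{eq:queue}
  x_1+\dots+x_i\le Q_i+k-1
  \qquad\text{and}\qquad
  Q_i^2-Q_{i-1}^2\le2Q_{i-1}(x_i-\rho)+x_i+\rho^2.
\end{equation}
As $N\rho^2\le1$, the sum in~\eqref{eq:sum} is at least $(Q^2-Q-k)/2$.
At most $Q$ accepted sets are discarded, each of gain at most $a/k\le z/k$, so
$a\ge c_N-Qz/k$. Also $w_0\le e^{-1+1/k}\le1/e+1/k$. Together these give
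\[
  \EE a\ge(1-1/e)\opt-\frac{2z}{k}
    +\frac{z}{k^{3/2}}\,\EE\bigl[Q^2-(1+\sqrt k)Q-k\bigr]
  \ge(1-1/e)\opt-\frac{4z}{\sqrt k},
\]
because the bracket is at least $(Q-\sqrt k)^2-2k$. Thus
$\EE a\ge(1-1/e-16/\sqrt k)\opt$.

We next bound the space. By~\eqref{eq:queue}, the queue stays above $k$ after
$2k$ acceptances. Each later accepted set then has gain more than $\eta k>z/k$,
so there are fewer than $k$ of them. Hence fewer than $3k$ sets are accepted and
$|C|\le3z$. Also, every set has at most $z$ elements. If an inaccurate $z$ causes
any of these three bounds to fail, we stop, return $\varnothing$, and report $0$.
The algorithm stores $C$, its records, the set being read, and the best set so
far in the window. This takes $\tO(k+z)$ bits.

Finally, apply Lemma~\ref{lem:sub} with $\eps/3$, choosing the restrictions
independently of the order. Its failure probability costs at most
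$1/m\le1/\sqrt k$ in the expected ratio.
\end{proof}

\section{Conclusion}

Deciding on each sampled set as it reappears reduces the dynamic theorem
of~\cite{CMW} to a union bound and the usual greedy recurrence, and saves the
additive $\log m$ passes. In random order, a single growing solution attains the
$\tO(k/\eps^2)$ space bound conjectured in~\cite{CMW}, provided that $k$ is at
least a suitable constant times $\eps^{-2}$. We have not addressed smaller $k$ in
that model, or the update-time improvements of~\cite{CMW}.

\end{document}
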